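\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\htp}{\operatorname{ht}_{\mathfrak p}}
\newcommand{\mC}{\mathbb C}
\newcommand{\gog}{\mathfrak g}
\newcommand{\gok}{\mathfrak k}
\newcommand{\gop}{\mathfrak p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ol}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Normality of spherical nilpotent orbit closures]
{Normality of spherical nilpotent orbit closures\\
in classical Hermitian symmetric pairs:\\ a short proof}
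\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a classical symmetric pair $(G,K)$ of Hermitian type, Bravi and Gandini
showed that the spherical nilpotent $K$-orbits in the isotropy representation
have normal closure. We give a short proof, which uses neither the
classification of these orbits nor wonderful varieties. Each closure either is
normal by an argument of Kempf, or is the quotient by a general linear group of
a closure to which that argument applies. This description also gives the
$K$-module structure of the coordinate rings.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(G,K)$ be a complex symmetric pair of Hermitian type, with $G$ semisimple
and $K$ connected. The corresponding decomposition of the Lie algebra of $G$ is
\[
\gog=\gok\oplus\gop,\qquad \gop=\gop_1\oplus\gop_2,
\]
where $\gop_1$ and $\gop_2$ are dual $K$-modules. A $K$-orbit in $\gop$ is
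\emph{spherical} if a Borel subgroup of $K$ has a dense orbit in it.

Bravi and Gandini \cite[Theorem~4.3]{BG} showed that, for $G$ classical, the
closure of every spherical nilpotent orbit $Ke\subset\gop$ is normal. They
start from King's classification \cite{Ki04} and determine a Luna spherical
system for each orbit. They then prove that multiplication of sections is
surjective on the associated wonderful varieties, building on \cite{CM} and
\cite{BGM}.

Here we prove their theorem (Theorem~\ref{thm:main}) from the representation
theory of $\mathfrak{sl}_2$ and the first fundamental theorem of invariant
theory for $\GL_k$. A spherical orbit has $\gop$-height $2$ or $3$, and in
height $2$ normality follows from a brief argument of Kempf. In height $3$ we
add rows and columns to the matrix $e$ so as to obtain a matrix $\hat e$ of
square zero, hence of height $2$, in a larger Hermitian pair. We show that
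\[
\ol{Ke}\;\simeq\;\ol{\hat K\hat e}\,/\!\!/\,\GL_k ,
\]
and normality passes to the quotient. No list of orbits is needed. In
particular the proof covers a family of spherical orbits for $\SO_{2n}/\GL_n$
that does not appear in the list of \cite{BG} (Remark~\ref{rem:family}).

The case of height $2$ is known: it goes back to Kempf \cite{Ke}, Hesselink
\cite{He} and Panyushev \cite{Pa}, and is stated for symmetric pairs by King
\cite{Ki06}. The bound on the height is due to Panyushev \cite{Pa}. We include
proofs of both. Proving normality by writing an orbit closure as a quotient is
the method of Kraft and Procesi \cite{KP}. For symmetric pairs it appears as
theta lifting in the stable range \cite{NOZ,Ni}, which reaches many, but not
all, of the spherical orbits of $(\GL_{p+q},\GL_p\times\GL_q)$. For that pair
one can also invoke the normality of affine Schubert varieties, through
Lusztig's work on cyclic quivers \cite[Section~11]{Lu}. The closest precedent
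for our construction is the passage from square-zero orbits in
$\mathfrak{so}_{n+1}$ to orbits in $\mathfrak{so}_n$ by a quotient of order
two, see \cite{BK} and \cite[Section~2]{FJLS}. There, as here, the quadratic
invariants of the added entries are recovered from the square of the remaining
block. What we contribute is the quotient in Proposition~\ref{prop:quotient},
and the observation that it accounts for every spherical orbit of height $3$.

Section~\ref{s:criterion} treats height $2$. In Section~\ref{s:height} we bound
the height and translate the bound into matrix equations. In
Section~\ref{s:extension} we construct the quotient. In
Section~\ref{s:normality} we conclude the proof and then decompose the
coordinate rings. Generators of the weight semigroups are collected in
Appendix~\ref{app}.

\subsection*{Notation}

Orbit closures in a product of pairs are products, so we may assume that $\gog$
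is simple. We replace $\mathfrak{sl}_{p+q}$ by $\mathfrak{gl}_{p+q}$, which
does not change the orbits in $\gop$. The defining representation of $\gog$ is
a sum $V\oplus V'$ of two $K$-stable subspaces, which are interchanged by
$\gop$. There are four types.
\[
\begin{array}{lllll}
\text{type}&\gog&K&V,\ V'&\gop\\ \hline
\text{AIII}&\mathfrak{gl}_{p+q}&\GL_p\times\GL_q&\mC^p,\ \mC^q&
  \Hom(V',V)\oplus\Hom(V,V')\\
\text{CI}&\mathfrak{sp}_{2n}&\GL_n&\mC^n,\ V^*&
  \mathsf S^2V\oplus\mathsf S^2V^*\\
\text{DIII}&\mathfrak{so}_{2n}&\GL_n&\mC^n,\ V^*&
  \mathsf\Lambda^2V\oplus\mathsf\Lambda^2V^*\\
\text{BDI}&\mathfrak{so}_{n+2}\ (n\geq5)&\SO_n\times\SO_2&\mC^n,\ \mC^2&
  V\otimes V'
\end{array}
\]
In the first three types an element of $\gop$ is a pair $(x,y)$ of matrices
$x\colon V'\to V$ and $y\colon V\to V'$. They are arbitrary in type AIII,
symmetric in type CI and skew-symmetric in type DIII. In the last two cases
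$yx=(xy)^t$.

Throughout, $e\in\gop$ is a nonzero nilpotent element, written $(e_1,e_2)$ in
the first three types. We fix an $\mathfrak{sl}_2$-triple $\{h,e,f\}$ with
$h\in\gok$ and $f\in\gop$, and denote by $\gok(i)$, $\gop(i)$, $V_i$, $V'_i$
the eigenspaces of $h$ of eigenvalue $i$. The \emph{$\gop$-height} $\htp(e)$ is
the largest $i$ with $\gop(i)\neq0$. It is at least $2$. If the matrix $e$ has
square zero, then the eigenvalues of $h$ on $V\oplus V'$ lie in $\{0,\pm1\}$,
so $\htp(e)=2$.

Let $L\subset Q$ be the connected subgroups of $K$ with Lie algebras $\gok(0)$
and $\bigoplus_{i\geq0}\gok(i)$, and set
\[
W=\bigoplus_{i\geq2}\gop(i),\qquad Z=K\times_QW.
\]
We identify $W$ with the fiber of $Z$ over the base point of $K/Q$. We use two
standard consequences of $\mathfrak{sl}_2$-theory, see \cite{KR} and
\cite[Section~1]{Ki06}.
\begin{itemize}
\item[(a)] The orbit $Le$ is open in $\gop(2)$, and the stabilizer $L_e$ fixes
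$f$.
\item[(b)] The map $Z\to\ol{Ke}$, $[g,w]\mapsto gw$, is surjective and
birational.
\end{itemize}
Finally, fix a maximal torus $T\subset L$ and a Borel subgroup $B$ of $K$ with
$T\subset B\subset Q$. Let $B^-=TU$ be the opposite Borel subgroup, with
unipotent radical $U$. The simple $K$-module and the simple $L$-module of
highest weight $\nu$ are denoted by $F(\nu)$ and $F_L(\nu)$.

\section{A criterion for the normality of an orbit closure}\label{s:criterion}

\begin{proposition}[\cite{Ke,He,Pa,Ki06}]\label{prop:two}
If $\htp(e)=2$, then $\ol{Ke}$ is normal. Moreover, the multiplicity of
$F(\nu)^*$ in $\mC[\ol{Ke}]$ equals that of $F_L(\nu)$ in the symmetric algebra
$\mathsf S(\gop(2))$.
\end{proposition}

\begin{proof}
Here $W=\gop(2)$. Write $U=U_L\ltimes N$, where $U_L=U\cap L$ and $N$ has Lie
algebra $\bigoplus_{i<0}\gok(i)$. Since $Z\to\ol{Ke}$ is surjective and $NW$ is
open in $Z$, pull-back and restriction give $T$-equivariant injections
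\[
\mC[\ol{Ke}]^U\hookrightarrow\mC[Z]^U\hookrightarrow\mC[W]^{U_L}.
\]
Let $\mathrm{pr}\colon\gop\to W$ be the projection along the other eigenspaces
of $h$. It is $L$-equivariant, and it is $N$-invariant because $2$ is the
largest eigenvalue. Hence every $\varphi\in\mC[W]^{U_L}$ is the restriction of
the $U$-invariant polynomial $\varphi\circ\mathrm{pr}$, and both injections are
bijective.

A rational $K$-module is generated by its $U$-invariants, so
$\mC[\ol{Ke}]=\mC[Z]$. This ring is integrally closed because $Z$ is smooth and
irreducible. The second claim follows by comparing the subspaces of weight
$-\nu$ in $\mC[\ol{Ke}]^U\simeq\mC[W]^{U_L}$.
\end{proof}

\section{The height of a spherical orbit}\label{s:height}

\begin{lemma}[\cite{Pa}]\label{lem:bound}
If $Ke$ is spherical, then $\htp(e)\leq3$.
\end{lemma}

\begin{proof}
By (b), $B^-$ has an open orbit in $Z$. It lies over the open $B^-$-orbit in
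$K/Q$, which is that of the base point. Thus $B^-\cap Q\subset L$ has an open
orbit in $W$, and so does $L$. Put $W'=\bigoplus_{i\geq3}\gop(i)$. By (a), the
open $L$-orbit in $W$ projects onto $Le\subset\gop(2)$, so it meets $e+W'$ in
an open $L_e$-orbit. Therefore every $L_e$-invariant polynomial on $W'$ is
constant.

Suppose that $\gop(m)\neq0$ for some $m\geq4$, and let $d$ be the even number
in $\{m-1,m\}$. The bilinear form
\[
\beta(w,w')=\tr\big(w'\cdot(\ad f)^dw\big)
\]
on $W'$ is symmetric, as $d$ is even, and it is $L_e$-invariant by (a). Since
$d\leq m$, the operator $(\ad f)^d$ maps $\gop(m)$ injectively into
$\gop(m-2d)$, which is dual to $\gop(2d-m)$ under the trace form. As
$2d-m\geq3$, we get $\beta\neq0$. Then $w\mapsto\beta(w,w)$ is a nonconstant
invariant, a contradiction.
\end{proof}

\begin{lemma}\label{lem:matrices}
Suppose that $\htp(e)\leq3$.
\begin{itemize}
\item[i)] In type {\rm AIII}, either $e_1e_2=0$ or $e_2e_1=0$.
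\item[ii)] In type {\rm CI}, $e_1e_2=e_2e_1=0$.
\item[iii)] In type {\rm DIII}, $\rk(e_1e_2)\leq1$.
\item[iv)] In type {\rm BDI}, $\htp(e)=2$.
\end{itemize}
\end{lemma}

\begin{proof}
In the first three types, $z\mapsto(e_1e_2)\,z\,(e_2e_1)$ is an endomorphism of
$\gop_1$ which raises the eigenvalues of $h$ by $8$. Since $\gop$ is self-dual,
these eigenvalues lie between $-3$ and $3$, so the endomorphism is zero. It
equals $e_1e_2\otimes(e_2e_1)^t$, $\mathsf S^2(e_1e_2)$ and
$\mathsf\Lambda^2(e_1e_2)$ respectively. This gives i), ii) and iii).

In type BDI, suppose that $\htp(e)=3$. Then $h$ has an odd eigenvalue on
$V\oplus V'$, so $e$ has a Jordan block of even size. As $e$ lies in an
orthogonal Lie algebra, it has at least two such blocks
\cite[Section~5.1]{CoM}. Choose a Jordan basis whose vectors, in each block,
lie alternately in $V$ and in $V'$. Since $\dim V'=2$, these two blocks have
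size $2$ and contain a basis of $V'$, and all other blocks have size $1$. Hence
$e^2=0$ and $\htp(e)=2$, a contradiction.
\end{proof}

\section{Square-zero extensions}\label{s:extension}

In this section we set $k=\rk(e_1e_2)$ and assume that
\begin{equation}\label{eq:hyp}
\text{the type is AIII, $e_2e_1=0$ and $k\geq1$;}\quad\text{or}\quad
\text{the type is DIII and $k=1$.}
\end{equation}

We first recall how orbits are recognized in these two types. The lemma is a
form of the classification by signed Young diagrams \cite[Chapter~9]{CoM}.

\begin{lemma}\label{lem:ranks}
The orbit of a nilpotent element $z\in\gop$ is determined by the ranks
$r_j=\rk(z^j|_V)$ and $r'_j=\rk(z^j|_{V'})$, $j\geq0$.
\end{lemma}

\begin{proof}
Complete $z$ to a triple as above, and decompose $V\oplus V'$ into simple
$\mathfrak{sl}_2$-modules with lowest weight vector in $V$ or in $V'$. The
number of summands of dimension greater than $j$ is $r_j-r'_{j+1}$ for the
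first kind and $r'_j-r_{j+1}$ for the second. So the ranks determine the
eigenvalues of $h$ on $V$ and on $V'$, and therefore the $K$-conjugacy class of
$h$. Two elements with the same $h$ are conjugate, since by (a) both lie in the
open $L$-orbit of $\gop(2)$.
\end{proof}

Consider the larger pair of the same type, with
$\hat K=\GL_p\times\GL_{q+k}$ in type AIII and $\hat K=\GL_{n+1}$ in type DIII.
The elements $(\hat x,\hat y)$ of its isotropy representation $\hat\gop$ are
\[
\hat x=\begin{pmatrix}x&u\end{pmatrix},\quad
\hat y=\begin{pmatrix}y\\v\end{pmatrix}\quad\text{(AIII)},
\qquad
\hat x=\begin{pmatrix}x&u\\-u^t&0\end{pmatrix},\quad
\hat y=\begin{pmatrix}y&-v^t\\v&0\end{pmatrix}\quad\text{(DIII)},
\]
where in both cases $(x,y)\in\gop$, $u\in\Hom(\mC^k,V)$ and
$v\in\Hom(V,\mC^k)$. We denote such an element by $(x,y,u,v)$. The
block-diagonal subgroup of $\hat K$ is $K\times H$, where $H\simeq\GL_k$ acts
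by
\[
g\cdot(x,y,u,v)=(x,y,ug^{-1},gv).
\]
The projection $\pi\colon\hat\gop\to\gop$, $(x,y,u,v)\mapsto(x,y)$, is
$K$-equivariant and $H$-invariant. Multiplying the blocks, we see that
$\hat x\hat y$ and $\hat y\hat x$ both vanish if and only if
\begin{equation}\label{eq:square}
xy+uv=0,\quad yu=0,\quad vx=0,\quad vu=0,\quad
\text{and, in type AIII, } yx=0.
\end{equation}

\begin{proposition}\label{prop:quotient}
There exists $\hat e=(\hat e_1,\hat e_2)\in\hat\gop$ with $\hat e^2=0$ and
$\rk\hat e_i=\rk e_i$ for $i=1,2$, such that $\pi$ induces an isomorphism of
$K$-algebras
\[
\mC[\ol{Ke}]\simeq\mC[\ol{\hat K\hat e}]^H.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: the element $\hat e$.} We have $e_1e_2e_1=0$ and
$e_2e_1e_2=0$. This is clear in type AIII, and in type DIII these matrices are
skew-symmetric of rank at most $1$. Write $e_1e_2=-u_0v_0$ with
$u_0\colon\mC^k\to V$ injective and $v_0\colon V\to\mC^k$ surjective. Then
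\[
e_2u_0v_0=0,\qquad u_0v_0e_1=0,\qquad u_0v_0u_0v_0=0.
\]
Cancelling $u_0$ on the left and $v_0$ on the right gives $e_2u_0=0$,
$v_0e_1=0$ and $v_0u_0=0$. By \eqref{eq:square}, $\hat e=(e_1,e_2,u_0,v_0)$ has
square zero.

Since $\im u_0\subset\im e_1$ and $\ker v_0\supset\ker e_2$, appending the
columns of $u_0$ to $e_1$, or the rows of $v_0$ to $e_2$, does not change the
rank. In type DIII the remaining row or column raises the rank by at most $1$,
hence not at all, because skew-symmetric matrices have even rank. Thus
$\rk\hat e_i=\rk e_i$.

\textit{Step 2: the invariants.} Put $\hat X=\ol{\hat K\hat e}$ and
$Y=\ol{\pi(\hat X)}$. By the first fundamental theorem for $\GL_k$
\cite[Section~5.2]{GW}, the algebra $\mC[\hat\gop]^H$ is generated by the
entries of $x$, $y$ and $uv$. As $H$ is reductive, their restrictions generate
$\mC[\hat X]^H$. But the equations \eqref{eq:square} hold on $\hat X$, so there
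$uv=-xy$, and the entries of $x$ and $y$ suffice. Therefore
$\mC[Y]\simeq\mC[\hat X]^H$.

\textit{Step 3: $Y=\ol{Ke}$.} The variety $Y$ is irreducible and $K$-stable,
and it contains $e$. By \eqref{eq:square} and Step~1, the closed conditions
\[
xyx=0,\quad yxy=0,\quad
\rk x\leq\rk e_1,\quad \rk y\leq\rk e_2,\quad \rk(xy)\leq k
\]
hold on $\pi(\hat X)$, hence on $Y$. Moreover, on $Y$ we have $yx=0$ in type
AIII and $yx=(xy)^t$ in type DIII. The subset of $Y$ where the three
inequalities are equalities is open and contains $e$. Its points have cube zero
and the same ranks $r_j$, $r'_j$ as $e$, so by Lemma~\ref{lem:ranks} they lie
in $Ke$. Hence $Ke$ is dense in $Y$.
\end{proof}

\section{Normality and weight semigroups}\label{s:normality}

\begin{theorem}\label{thm:main}
In a classical symmetric pair of Hermitian type, every nilpotent orbit
$Ke\subset\gop$ with $\htp(e)\leq3$ has normal closure. In particular, every
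spherical nilpotent orbit has normal closure.
\end{theorem}

\begin{proof}
The second claim follows from the first by Lemma~\ref{lem:bound}. If
$\htp(e)=2$, we apply Proposition~\ref{prop:two}. If $\htp(e)=3$, then
$e^2\neq0$, and Lemma~\ref{lem:matrices} shows that \eqref{eq:hyp} holds,
possibly after exchanging $V$ and $V'$ in type AIII. The element $\hat e$ of
Proposition~\ref{prop:quotient} has square zero, so $\mC[\ol{\hat K\hat e}]$ is
integrally closed by Proposition~\ref{prop:two}. Then so is its subring of
$H$-invariants, which is $\mC[\ol{Ke}]$.
\end{proof}

We now decompose the coordinate rings. Let $R(e)$ be the graded dual of
$\mC[\ol{Ke}]$, and let $\Gamma^*(e)$ be the semigroup of its highest weights.
The weight semigroup considered in \cite{BG} consists of the duals of the
weights in $\Gamma^*(e)$.

\subsubsection*{Notation}
We write $F_m(\nu)$ for the simple $\GL_m$-module of highest weight
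$\nu=(\nu_1,\ldots,\nu_m)$, and set $\nu^*=(-\nu_m,\ldots,-\nu_1)$ and
$|\nu|=\sum\nu_i$. A partition with at most $m$ parts is regarded as a weight
of $\GL_m$, the value of $m$ being clear from the context. The weight
$\varpi_i=(1^i,0^{m-i})$ is a single column, and $\varpi_0=0$. Outside type BDI
we put
\[
a=\rk e_1,\qquad b=\rk e_2,\qquad k=\rk(e_1e_2).
\]

By Lemmas~\ref{lem:bound} and~\ref{lem:matrices}, the next proposition applies
to all spherical orbits of the first three types, up to exchanging $V$ and
$V'$.

\begin{proposition}\label{prop:modules}
Assume that $e_2e_1=0$ in types {\rm AIII} and {\rm CI}, and that $k\leq1$ in
type {\rm DIII}. Then $R(e)$ is isomorphic to
\[
\begin{array}{ll}
\bigoplus F_p(\lambda+\mu^*)\otimes F_{q+k}(\mu+\lambda^*)^{\GL_k}
  &\text{in type {\rm AIII}},\\[3pt]
\bigoplus F_n(\lambda+\mu^*)
  &\text{in type {\rm CI}},\\[3pt]
\bigoplus F_{n+k}(\lambda+\mu^*)^{\GL_k}
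  &\text{in type {\rm DIII}}.
\end{array}
\]
The sums run over the partitions $\lambda$ and $\mu$ with at most $a$ and $b$
parts respectively. Both are required to have rows of even length in type
{\rm CI}, and columns of even length in type {\rm DIII}.
\end{proposition}

\begin{proof}
If $k=0$, then $e^2=0$, $\dim V_1=\dim V'_{-1}=a$ and
$\dim V'_1=\dim V_{-1}=b$. According to the type, $\gop(2)$ is
\[
\Hom(V'_{-1},V_1)\oplus\Hom(V_{-1},V'_1),\qquad
\mathsf S^2V_1\oplus\mathsf S^2V_{-1}^*,\qquad
\mathsf\Lambda^2V_1\oplus\mathsf\Lambda^2V_{-1}^*.
\]
The claim follows from Proposition~\ref{prop:two} and the Cauchy formulas
\cite[Sections~5.6 and~5.7]{GW}. These state that $\mathsf S(E\otimes E')$ is
the sum of all products of Schur modules
$\mathsf S_\lambda E\otimes\mathsf S_\lambda E'$, and that
$\mathsf S(\mathsf S^2E)$ and $\mathsf S(\mathsf\Lambda^2E)$ are the sums of the
$\mathsf S_\lambda E$ with even rows and with even columns respectively. If
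$k>0$, apply the case just proved to $\hat e$ and take $H$-invariants, as in
Proposition~\ref{prop:quotient}.
\end{proof}

For $k=0$, splitting $\lambda$ and $\mu$ into columns gives the generators of
$\Gamma^*(e)$ listed in Appendix~\ref{app}. The other entries of the table are
obtained as follows.

\subsection{Types AIII and DIII with $k=1$}
By the branching rule \cite[Section~8.1]{GW}, $F_{m+1}(\kappa)^{\GL_1}$ is the
multiplicity-free sum of the $F_m(\nu)$ such that
\[
\kappa_1\geq\nu_1\geq\kappa_2\geq\ldots\geq\nu_m\geq\kappa_{m+1}
\qquad\text{and}\qquad|\nu|=|\kappa|.
\]
In type DIII we take $m=n$ and $\kappa=\lambda+\mu^*$. Notice that
$a+b\leq m+1$, because $\hat e^2=0$. The inequalities say that
$\nu=\bar\lambda+\bar\mu^*$, where $\bar\lambda$ and $\bar\mu$ are obtained from
$\lambda$ and $\mu$ by shortening some columns by one box. (If $a+b=m+1$ the two
summands overlap in the entry $\nu_a=\bar\lambda_a-\bar\mu_b$, which then takes
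all values from $-\mu_b$ to $\lambda_a$, as required.) The condition
$|\nu|=|\kappa|$ says that equally many columns are shortened in $\lambda$ and
in $\mu$. Matching them in pairs, we find that $\Gamma^*(e)$ is generated by the
weights $\varpi_i$, $\varpi_j^*$ and $\varpi_{i-1}+\varpi_{j-1}^*$, where $i$
and $j$ are even, $2\leq i\leq a$ and $2\leq j\leq b$. In type AIII the same
argument applies with $m=q$ and $\kappa=\mu+\lambda^*$.

\begin{remark}\label{rem:family}
In type DIII with $k=1$ the interlacing forces
$\nu_{2i-1}=\lambda_{2i-1}=\lambda_{2i}$ for $2i\leq a$. So $\nu$ determines
$\lambda$, and likewise $\mu$. Thus $\mC[\ol{Ke}]$ is multiplicity-free, which
means that $Ke$ is spherical \cite{VK}. These orbits have signed partition
\[
(+3,+2^r,-2^s,+1^{n-2r-2s-3}),\qquad a=2r+2,\quad b=2s+2,
\]
and only those with $r=s=0$ are listed in \cite[Appendix~A]{BG}. The smallest
further example has $n=5$. In terms of matrix units it is
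$e_1=E_{12}-E_{21}+E_{45}-E_{54}$ and $e_2=E_{23}-E_{32}$, with
$e_1e_2=E_{13}$.
\end{remark}

\subsection{Type AIII with $k=q=2$}
Here $h$ vanishes on $V'$, and
$\gop(2)=\Hom(V',V_2)\oplus\Hom(V_{-2},V')$ with $\dim V_{\pm2}=2$. By
Proposition~\ref{prop:two} and the Cauchy and Clebsch--Gordan formulas, the
highest weights of $R(e)$ are
\[
\big(\lambda+\mu^*,\ \mu+\lambda^*-c(\varpi_1+\varpi_1^*)\big),\qquad
0\leq c\leq\min(\lambda_1-\lambda_2,\,\mu_1-\mu_2),
\]
where $\lambda$ and $\mu$ have at most two parts. Splitting them into columns,
and matching $c$ pairs of columns of length one, gives the generators in the
table.

\subsection{Type BDI}
Let $\varepsilon_1,\varepsilon_2,\ldots$ be the standard weights of $\SO_n$,
and let $\chi$ be the weight of $\SO_2$ on $\gop_1$. For a spherical orbit
$\htp(e)=2$, so Proposition~\ref{prop:two} applies. The largest eigenvalues of
$h$ on $V$ and on $V'$ add up to $2$, which leaves three possibilities.
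\begin{itemize}
\item They are $(1,1)$. Then $\dim V_1=\dim V'_{-1}=1$, and $\gop(2)$ is a line
of weight $\varepsilon_1\pm\chi$.
\item They are $(2,0)$. Then $\gop(2)=V_2\otimes V'$, with
$\dim V_2\leq\dim V'=2$, and $\mathsf S(\gop(2))$ is decomposed by the Cauchy
formula.
\item They are $(0,2)$. Then $\gop(2)$ is $\gop_1$ or $\gop_2$, and
$\mathsf S(\gop(2))$ is decomposed by the theory of spherical harmonics
\cite[Section~5.6]{GW}.
\end{itemize}

\appendix

\section{Table of weight semigroups}\label{app}

The table gives generators of $\Gamma^*(e)$, not always minimal. The indices run
over $1\leq i\leq a$ and $1\leq j\leq b$, and are even in type DIII. In type
AIII we assume $e_2e_1=0$. The cases in parentheses are obtained by exchanging
$V$ and $V'$. The last column refers to the numbering of
\cite[Appendix~A]{BG}.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
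type&orbit&generators&cases\\ \hline
AIII&$k=0$&$(\varpi_i,\varpi_i^*)$, $(\varpi_j^*,\varpi_j)$&1.1--1.3\\
&$k=1$&as for $k=0$, and
  $(\varpi_i+\varpi_j^*,\ \varpi_{j-1}+\varpi_{i-1}^*)$&1.6 (1.7)\\
&$k=q=2$&as for $k=0$, and $(\varpi_1+\varpi_1^*,\ 0)$&1.4 (1.5)\\ \hline
CI&$k=0$&$2\varpi_i$, $2\varpi_j^*$&3.1--3.3\\ \hline
DIII&$k=0$&$\varpi_i$, $\varpi_j^*$&5.1--5.3\\
&$k=1$&as for $k=0$, and $\varpi_{i-1}+\varpi_{j-1}^*$
  &5.4, Remark~\ref{rem:family}\\ \hline
BDI&$\dim V_1=1$&$\varepsilon_1+\chi$; or $\varepsilon_1-\chi$&2.1, 4.1\\
&$\dim V_2=1$&$\varepsilon_1+\chi$, $\varepsilon_1-\chi$&2.2, 4.2\\
&$\dim V'_2=1$&$\varepsilon_1+\chi$, $2\chi$; or
  $\varepsilon_1-\chi$, $-2\chi$&2.3, 4.3\\
&$\dim V_2=2$&$\varepsilon_1+\chi$, $\varepsilon_1-\chi$,
  $\varepsilon_1+\varepsilon_2$&2.4, 4.4\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{BG} P.~Bravi and J.~Gandini, \emph{Regular functions on spherical
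nilpotent orbits in complex symmetric pairs: classical Hermitian cases},
arXiv:1612.01300. Our references are to the arXiv text.

\bibitem{BGM} P.~Bravi, J.~Gandini and A.~Maffei, \emph{Projective normality of
model varieties and related results}, Represent. Theory \textbf{20} (2016),
39--93.

\bibitem{BK} R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality, and
Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994), 269--298.

\bibitem{CM} R.~Chiriv\`\i\ and A.~Maffei, \emph{Projective normality of
complete symmetric varieties}, Duke Math. J. \textbf{122} (2004), 93--123.

\bibitem{CoM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in
semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem{FJLS} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Local geometry of
special pieces of nilpotent orbits}, arXiv:2308.07398.

\bibitem{GW} R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and
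invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{He} W.~H.~Hesselink, \emph{The normality of closures of orbits in a Lie
algebra}, Comment. Math. Helv. \textbf{54} (1979), 105--110.

\bibitem{Ke} G.~R.~Kempf, \emph{On the collapsing of homogeneous bundles},
Invent. Math. \textbf{37} (1976), 229--239.

\bibitem{Ki04} D.~R.~King, \emph{Classification of spherical nilpotent orbits in
complex symmetric space}, J. Lie Theory \textbf{14} (2004), 339--370.

\bibitem{Ki06} D.~R.~King, \emph{Small spherical nilpotent orbits and $K$-types
of Harish Chandra modules}, arXiv:math/0701034.

\bibitem{KR} B.~Kostant and S.~Rallis, \emph{Orbits and representations
associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem{KP} H.~Kraft and C.~Procesi, \emph{Closures of conjugacy classes of
matrices are normal}, Invent. Math. \textbf{53} (1979), 227--247.

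\bibitem{Lu} G.~Lusztig, \emph{Canonical bases arising from quantized enveloping
algebras}, J. Amer. Math. Soc. \textbf{3} (1990), 447--498.

\bibitem{Ni} K.~Nishiyama, \emph{Classification of spherical nilpotent orbits
for $U(p,p)$}, J. Math. Kyoto Univ. \textbf{44} (2004), 203--215.

\bibitem{NOZ} K.~Nishiyama, H.~Ochiai and C.-B.~Zhu, \emph{Theta lifting of
nilpotent orbits for symmetric pairs}, Trans. Amer. Math. Soc. \textbf{358}
(2006), 2713--2734.

\bibitem{Pa} D.~I.~Panyushev, \emph{On spherical nilpotent orbits and beyond},
Ann. Inst. Fourier \textbf{49} (1999), 1453--1476.

\bibitem{VK} E.~B.~Vinberg and B.~N.~Kimelfeld, \emph{Homogeneous domains on
flag manifolds and spherical subgroups of semisimple Lie groups}, Funct. Anal.
Appl. \textbf{12} (1978), 168--174.

\end{thebibliography}

\end{document}
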